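\documentclass[fleqn,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{{\rm loc}}
\newcommand{\PPI}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of regularity and factorization for the Eikonal equation
with integrable entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

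\begin{abstract}
Lorent and Peng showed that, for $1<p\le\frac43$, three properties of a solution
of the planar Eikonal equation are equivalent: $B^{1/3}_{3p,\infty,\loc}$
regularity, $L^p_{\loc}$ entropy productions, and an $L^p$ kinetic equation. They
also factorized the entropy productions through the two Jin-Kohn entropies. We give
a short, self-contained proof of both theorems by showing that all entropy
productions vanish as soon as the two Jin-Kohn productions are locally integrable.
This vanishing was recently obtained by Tan, Wang and Wu from a concentration
theorem, whose proof uses the De Lellis-Otto structure theorem and a decomposition
of currents into curves. Here those tools are replaced by a telescoping sum of
two-point correlations and an elementary inequality for powers of a unit complex
number.
\end{abstract}

\section{Introduction}

\subsection{The Aviles-Giga functional and entropies}

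For a scalar function $u$ on a planar domain, Aviles and Giga \cite{AG} considered
the energy
\begin{equation*}
AG_\ep(u)=\int_\Omega\Big(\ep|\na^2u|^2+\frac{(1-|\na u|^2)^2}{\ep}\Big)\,dx .
\end{equation*}
If the energy stays bounded as $\ep\to0$, the rotated gradients are precompact
\cite{ADM,DKMO}, and their limits solve the Eikonal equation
\begin{equation}\label{eik}
|m|=1\ \text{ a.e. in }\Omega,\qquad \dv m=0\ \text{ in }\mathcal D'(\Omega).
\end{equation}
In all that follows, $\Omega\subset\R^2\cong\C$ is an open set,
$m=e^{i\theta}$ is a solution of \eqref{eik}, and $\T=\R/2\pi\mathbb Z$.

The singularities of $m$ are measured with the entropies of \cite{DKMO}. As in
\cite{GL}, let $ENT$ be the set of $\Phi\in C^2(\Sp;\R^2)$ such that
\begin{equation*}
\frac{d}{dt}\Phi(e^{it})=\lambda_\Phi(t)\,ie^{it}
\quad\text{for some }\lambda_\Phi:\T\to\R .
\end{equation*}
The distribution $\dv\Phi(m)$ is the \emph{entropy production}. It depends only on
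$\lambda_\Phi$, does so linearly, and is zero when $m$ is smooth. De Lellis and Otto
\cite{DO} conjectured that, when all productions are measures, they are carried by a
rectifiable jump set.

\subsection{Besov regularity and integrable entropy production}

Write $D^hm(x)=m(x+h)-m(x)$. As $m$ is bounded,
$m\in B^{1/3}_{q,\infty,\loc}(\Omega)$ means that
$\|D^hm\|_{L^q(U)}=O(|h|^{1/3})$ as $h\to0$, for each $U\subset\subset\Omega$.
Ghiraldin and Lamy \cite{GL} characterized the case $q=3$ by local finiteness of the
entropy productions, and also by a kinetic equation. The main regularity theorem of
Lorent and Peng \cite{LP} is the $L^p$ counterpart of this result.

\begin{defin}
The field $m$ satisfies the \emph{$L^p$ kinetic equation} if
\begin{equation}\label{kin}
e^{is}\cdot\na_x\mathbf 1_{e^{is}\cdot m(x)>0}=\partial_s\sigma
\quad\text{in }\mathcal D'(\Omega\times\T)
\end{equation}
for a measure $\sigma=\mathcal L^2\otimes\sigma_x$ such that
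$x\mapsto\|\sigma_x\|_{\mathcal M(\T)}$ belongs to $L^p_{\loc}(\Omega)$.
\end{defin}

\begin{thm}[{\cite[Theorem 3]{LP}}]\label{T:equiv}
For $1<p\le\frac43$ the following conditions are equivalent:
\begin{enumerate}[(A)]
\item $m\in B^{1/3}_{3p,\infty,\loc}(\Omega)$;
\item $\dv\Phi(m)\in L^p_{\loc}(\Omega)$ for every $\Phi\in ENT$;
\item $m$ satisfies the $L^p$ kinetic equation.
\end{enumerate}
\end{thm}

The proof in \cite{LP} constructs $\sigma$ from a representation theorem for vector
measures. It then refines the kinetic interaction estimate of \cite{GL}, and uses the
main theorem of \cite{GL} along the way. A shorter version of that estimate appears in
\cite{LLP2}, under a boundary layer condition and with the factorization below as an
input.

\subsection{The role of the two Jin-Kohn entropies}

On $\Sp$ the entropies of Jin and Kohn \cite{JK} are
\begin{equation*}
\Sigma_1(z)=\tfrac23\big(z_2^3,\,z_1^3\big),\qquad
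\Sigma_2(z)=\big(\tfrac23z_1^3-z_1,\ z_2-\tfrac23z_2^3\big),
\end{equation*}
with $\lambda_{\Sigma_1}(t)=-\sin2t$ and $\lambda_{\Sigma_2}(t)=\cos2t$. Put
$\dv\Sigma(m)=(\dv\Sigma_1(m),\dv\Sigma_2(m))$. Each $\psi\in C^1(\T)$ gives a further
entropy,
\begin{equation}\label{Phipsi}
\Phi^\psi(e^{it})=\int_{t-\pi/2}^{t+\pi/2}\psi(s)e^{is}\,ds,\qquad
\lambda_{\Phi^\psi}(t)=\psi\big(t+\tfrac\pi2\big)+\psi\big(t-\tfrac\pi2\big).
\end{equation}
Given $f\in C^0(\T)$, remove its Fourier modes of order $0,\pm1$ and let $\psi_f$ be
the primitive of the result with $\psi_f(0)=0$. The entropies used in \cite{GL,LP} are
$\Phi_f=-\Phi^{\psi_f}$, and the \emph{kinetic measure} there is the one determined by
$\la\sigma,f(s)\phi(x)\ra=\la\dv\Phi_f(m),\phi\ra$. Let $\la f,1\ra$ be the mean of
$f$, and set
\begin{equation*}
\PPI_m^\ep(x)=\ep^{-3}\int_{B_\ep(0)}|D^hm(x)|^3\,dh .
\end{equation*}

\begin{thm}[{\cite[Theorems 5 and 7]{LP}}]\label{T:fact}
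Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $1\le p<\infty$ and $\PPI_m^{\ep_k}\rightharpoonup\PPI_m$ in
$L^p_{\loc}(\Omega)$ for some $\ep_k\to0$ and some $\PPI_m$;
\item $p>1$ and $\dv\Phi(m)\in L^p_{\loc}(\Omega)$ for every $\Phi\in ENT$;
\item $p\ge\frac43$ and $\dv\Sigma(m)\in L^p_{\loc}(\Omega)$.
\end{enumerate}
Then for each $f\in C^0(\T)$ we have $\dv\Phi_f(m)\in L^p_{\loc}(\Omega)$ and
\begin{equation}\label{fact}
\dv\Phi_f(m)=\tfrac12\Big(f\big(\theta+\tfrac\pi2\big)+f\big(\theta-\tfrac\pi2\big)
-2\la f,1\ra\Big)\,e^{2i\theta}\cdot\dv\Sigma(m)\quad\text{a.e.}
\end{equation}
The kinetic measure is $\mathcal L^2\otimes\sigma_x$, with
\begin{equation}\label{sigmax}
\sigma_x=\tfrac12\Big(\delta_{\theta(x)+\frac\pi2}+\delta_{\theta(x)-\frac\pi2}
-\tfrac1\pi\mathcal L^1\Big)\,e^{2i\theta(x)}\cdot\dv\Sigma(m)(x).
\end{equation}
\end{thm}

In \cite{LP} this is derived from harmonic extensions of entropies, Fourier multiplier
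computations, and the unboundedness of the Hilbert transform on continuous functions.
We deduce Theorems \ref{T:equiv} and \ref{T:fact} from one stronger statement.

\begin{thm}\label{T:zero}
If $\dv\Sigma(m)\in L^1_{\loc}(\Omega)$, then $\dv\Phi(m)=0$ for every $\Phi\in ENT$,
and $m\in B^{1/3}_{4,\infty,\loc}(\Omega)$.
\end{thm}

Vanishing under (ii) was posed as Conjecture 4 in \cite{LP}, and special cases were
treated in \cite{LLP1,LLP2}. The statement of Theorem \ref{T:zero} is not new. Tan,
Wang and Wu \cite[Theorem A]{TWW} recently proved concentration on the jump set
whenever $\dv\Sigma(m)$ is a measure. Their theorem contains the vanishing above, and
it also excludes singular diffuse production, which we do not address. Its proof uses
the structure theorem of \cite{DO}, applies Smirnov's decomposition to two currents,
and compares chords of the resulting curves. (We refer to the proof in the body of
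\cite{TWW}; we have not examined the alternative for its last step in Appendix B
there.)

The contribution of this note is the proof. It quotes no result about the Eikonal
equation, and needs only mollification, integration by parts and basic measure theory.
The step we believe to be new is Proposition \ref{P:zero}. The steps that prepare it
are streamlined forms of known arguments, and the next section gives their origins.

\section{Proof sketch}

\subsection{Correlations and factorization}

We use the entropies with $\lambda_\Phi=\cos kt$ and $\sin kt$, called trigonometric
entropies in \cite{GMPS}. Their productions combine into
\begin{equation}\label{muk}
\mu_k=\partial\,\frac{m^{k+1}}{k+1}-\db\,\frac{m^{k-1}}{k-1},\qquad k\ge2,
\end{equation}
where the powers are complex, $\partial=\frac12(\partial_1-i\partial_2)$ and
$\db=\frac12(\partial_1+i\partial_2)$. Let $R_n(\tau)$ be the localized correlation of
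$m^n$ with its translate by a distance $\tau$. An integration by parts expresses the
derivative of $R_{k+1}/(k+1)^2-R_{k-1}/(k-1)^2$ through $\mu_k$ (Lemma \ref{L:corr}).
This is a complex form of the div-curl, or interaction, identity used in
\cite{GP,GJO,GL}. Differences of consecutive harmonics of this kind also appear in the
Besov estimates of \cite[Section 5]{GLtan}.

For $k=2$ the identity gives $\int|D^hm|^4=o(|h|)$ (Lemma \ref{L:four}). The quartic
coercivity comes from \cite{LP0,GL}, the $B^{1/3}_{4,\infty}$ bound is in \cite{LP}, and
the gain from $O(|h|)$ to $o(|h|)$ corresponds to \cite[Lemma 2.1]{TWW}. Quartic errors
are therefore negligible. Approximating a general entropy by a combination of
$\Sigma_1$, $\Sigma_2$ and the identity then yields
$\dv\Phi(m)=\lambda_\Phi'(\theta)F$ for a single real function $F$ (Proposition
\ref{P:fact}). That proof merges the ideas of \cite[Lemmas 2.2 and 2.4]{TWW}. The
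mollifier estimates go back to \cite{CET,DI}.

\subsection{Why the factor is zero}

Add the identities for $k=2,4,\dots,n-1$. The sum telescopes and, with
$V=1-\re R_1$, gives
\begin{equation*}
\frac{R_n(\tau)-1}{n^2}\approx-V(\tau)+i\,a_0\,n\tau ,
\end{equation*}
where $a_0$ is a real multiple of the value of $F$ at the point of localization. On the
other hand, the left side lies essentially in the disc of radius $V$ about the origin
(Lemma \ref{L:disc}). The right side lies on the tangent to this disc at $-V$. Taking
$n$ to be a small multiple of $\tau^{-1/3}$, we find that the two are compatible only
if $a_0=0$. The disc inequality plays the part of the moment inequality
$(\mathbb EX^3)^2\le\mathbb EX^2\,\mathbb EX^4$, and the argument is similar in spirit
to Pawula's \cite{Paw}.

\section{Preliminaries}

For a vector field $w$ one has $\dv w=\partial w+\db\bar w$. The distribution $\mu_k$ in
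\eqref{muk} is the divergence of the $\C^2$-valued map
\begin{equation*}
\frac{e^{i(k+1)t}}{2(k+1)}\,(1,-i)-\frac{e^{i(k-1)t}}{2(k-1)}\,(1,i)
\end{equation*}
evaluated at $t=\theta(x)$. The $t$-derivative of this map is
$e^{ikt}(-\sin t,\cos t)$. Hence $\re\mu_k$ and $\im\mu_k$ are indeed the productions
for $\lambda_\Phi=\cos kt$ and $\sin kt$. In particular
\begin{equation*}
\mu_2=\dv\Sigma_2(m)-i\dv\Sigma_1(m).
\end{equation*}

Let $\rho_\ep\ge0$ be a standard mollifier supported in $B_\ep(0)$, let
$m_\ep=m*\rho_\ep$, and put
\begin{equation*}
d_q(x)=\Big(\frac1{\pi\ep^2}\int_{B_\ep(0)}|D^hm(x)|^q\,dh\Big)^{1/q},
\qquad d_1\le d_2\le d_3\le d_4 .
\end{equation*}
Since $|m_\ep-m|\le Cd_1$, the mean of $|m(y)-m_\ep(x)|^q$ over $y\in B_\ep(x)$ is at
most $Cd_q(x)^q$. Since $|m|=1$, integrating $|m(y)-m_\ep(x)|^2$ in $y$ against
$\rho_\ep(x-y)$ and against $\na\rho_\ep(x-y)$ gives $1-|m_\ep|^2$ and
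$-\na|m_\ep|^2$ respectively. Together with $\int\na\rho_\ep=0$, this yields
\begin{equation}\label{moll}
|\na m_\ep|\le\frac{Cd_1}{\ep},\qquad 0\le1-|m_\ep|^2\le Cd_2^2,\qquad
\big|\na|m_\ep|^2\big|\le\frac{Cd_2^2}{\ep}.
\end{equation}

Fix a direction $e\in\Sp$ and write
$[u,v]_\tau=\int_{\R^2}u(x+\tau e)\overline{v(x)}\,dx$.

\begin{lem}\label{L:corr}
Let $u,v\in L^\infty(\R^2;\C)$ have compact support. Suppose that
$f=\partial u-\db v\in L^1$, and set $g=\bar eu+ev$. Then
\begin{equation*}
\frac{d}{d\tau}\big([u,u]_\tau-[v,v]_\tau\big)=[f,g]_\tau-[g,f]_\tau .
\end{equation*}
\end{lem}

\begin{proof}
Under mollification $f$ converges in $L^1$, while $u,v,g$ converge boundedly a.e. The
integrated form of the identity passes to such limits, so we may take $u,v$ smooth.
The rules $[\partial a,b]=-[a,\db b]$ and $[\db a,b]=-[a,\partial b]$ give
\begin{equation*}
[f,u]-[v,f]=[\partial u,u]-[\partial v,v],\qquad
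[f,v]-[u,f]=[\db u,u]-[\db v,v].
\end{equation*}
Multiply the first equation by $e$ and the second by $\bar e$, add them, and use
$e\partial+\bar e\db=e\cdot\na$.
\end{proof}

A \emph{cut-off} will mean a function $0\le\zeta\in C_c^\infty(\Omega)$ with
$\int\zeta^2=1$. Products with $\zeta$ are extended by zero. For $\tau\ge0$ and
$n\ge0$ define
\begin{equation*}
z_\tau(x)=m(x+\tau e)\overline{m(x)},\qquad
\omega_\tau(x)=\zeta(x+\tau e)\zeta(x),\qquad
R_n(\tau)=\int z_\tau^n\,\omega_\tau\,dx .
\end{equation*}
Thus $R_n(\tau)=[\zeta m^n,\zeta m^n]_\tau$, $R_n(0)=1$ and $|R_n|\le R_0\le1$. If
$\mu_k\in L^1_{\loc}$, then Lemma \ref{L:corr} with $u=\zeta m^{k+1}/(k+1)$ and
$v=\zeta m^{k-1}/(k-1)$ gives
\begin{equation}\label{step}
\frac{R_{k+1}(\tau)-1}{(k+1)^2}-\frac{R_{k-1}(\tau)-1}{(k-1)^2}
=\int_0^\tau\Gamma_k(s)\,ds,\qquad \Gamma_k(s)=[f_k,g_k]_s-[g_k,f_k]_s,
\end{equation}
where
\begin{equation}\label{fg}
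f_k=\zeta\mu_k+\frac{m^{k+1}}{k+1}\,\partial\zeta-\frac{m^{k-1}}{k-1}\,\db\zeta,
\qquad
g_k=\zeta m^k\Big(\frac{\bar em}{k+1}+\frac{e\bar m}{k-1}\Big).
\end{equation}
For $u=\zeta m$ and $v=-\zeta\bar m$ we have $[u,u]-[v,v]=2i\im R_1$, and
$f=m\cdot\na\zeta$ is bounded. So the lemma also gives
\begin{equation}\label{mean}
\im R_1(\tau)=O(\tau).
\end{equation}

\begin{lem}\label{L:disc}
Let $V=1-\re R_1$. Then $|R_n-1|\le n^2V+n|\im R_1|$ for all $n\ge1$.
\end{lem}

\begin{proof}
For $|z|=1$ put $b=1-\re z$ and $y_n=z^n-1-in\im z$. Then $y_0=0$, $y_1=-b$ and
$y_{n+1}-2y_n+y_{n-1}=-2bz^n$. Hence $|y_{n+1}-y_n|\le(2n+1)b$, and so
$|y_n|\le n^2b$. Taking $z=z_\tau$ and integrating against $\omega_\tau$, we get
\begin{equation*}
|R_n-R_0|\le n^2(R_0-\re R_1)+n|\im R_1| .
\end{equation*}
It remains to add $|R_0-1|\le n^2(1-R_0)$.
\end{proof}

\section{Proof of Theorem \ref{T:zero}}

Throughout this section $\mu_2\in L^1_{\loc}(\Omega)$.

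\subsection{Fourth powers of increments}

\begin{lem}\label{L:four}
For $U\subset\subset\Omega$ we have $\int_U|D^hm|^4\,dx=o(|h|)$ as $h\to0$. If
$\mu_2=0$, this integral is $O(|h|^{4/3})$.
\end{lem}

\begin{proof}
Choose a cut-off equal to a positive constant near $\overline U$. Put $w=\zeta m$ and
$h=\tau e$. For $|z|=1$ and $c=\re z$,
\begin{equation*}
\re\Big(\frac{z^3-1}{9}-(z-1)\Big)=\frac49(1-c)^2(2+c)\ge\frac19|z-1|^4 .
\end{equation*}
Also $|z_\tau-1|=|D^hm|$ and $1-R_0(\tau)=\frac12\int|D^h\zeta|^2$. The real part of
\eqref{step} with $k=2$ therefore gives
\begin{equation*}
\frac19\int|D^hm|^4\omega_\tau\,dx+\frac49\int|D^h\zeta|^2\,dx
\le\int_0^\tau\re\int\overline{f_2(x)}\,\big(g_2(x-se)-g_2(x+se)\big)\,dx\,ds .
\end{equation*}
Because $|D^hw|^2=|D^h\zeta|^2+\omega_\tau|D^hm|^2$, the left side controls
$\int|D^hw|^4$. On the right, $g_2=ew+\bar ew^3/(3|w|^2)$ is a $2$-Lipschitz function
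of $w$. Hence
\begin{equation}\label{four}
\int|D^hw|^4\,dx\le C|h|\sup_{|h'|\le|h|}\int|f_2|\,|D^{h'}w|\,dx ,
\end{equation}
where $C$ and $f_2\in L^1$ do not depend on $h$. As $h'\to0$, the functions $D^{h'}w$
stay bounded and tend to zero in measure. So the supremum tends to zero with $h$, which
proves the first claim.

If $\mu_2=0$, then $f_2\in L^{4/3}$. By \eqref{four} and H\"older's inequality,
$N(\tau)=\sup_{|h|\le\tau}\|D^hw\|_{L^4}$ satisfies $N(\tau)^4\le C\tau N(\tau)$. This
proves the second claim.
\end{proof}

\subsection{Factorization for smooth entropies}

\begin{prop}\label{P:fact}
Let $F=\frac12\im(\bar m^2\mu_2)=-\frac12e^{2i\theta}\cdot\dv\Sigma(m)$. Then
$\dv\Phi(m)=\lambda_\Phi'(\theta)F$ for every smooth $\Phi\in ENT$. In particular
\begin{equation}\label{mukF}
\mu_k=ik\,m^kF\qquad\text{for all }k\ge2 .
\end{equation}
\end{prop}

\begin{proof}
Write $\lambda=\lambda_\Phi$. For $\alpha\in\T$, approximate $\Phi$ near
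$e^{i\alpha}$ by
\begin{equation*}
\Psi_\alpha(e^{it})=\Phi(e^{i\alpha})+\int_\alpha^t
\Big(\lambda(\alpha)+\tfrac12\lambda'(\alpha)\sin2(s-\alpha)\Big)ie^{is}\,ds .
\end{equation*}
The integrand has mean zero over a period, so $\Psi_\alpha$ is a well defined entropy.
Since $\dv m=0$,
\begin{equation}\label{frozen}
\dv\Psi_\alpha(m)=\tfrac12\lambda'(\alpha)\im(e^{-2i\alpha}\mu_2).
\end{equation}
When we differentiate in $\alpha$, the endpoint term cancels the derivative of
$\Phi(e^{i\alpha})$. What is left is
\begin{equation}\label{dalpha}
\partial_\alpha\Psi_\alpha(e^{it})=\int_\alpha^t
\Big(\lambda'(\alpha)\big(1-\cos2(s-\alpha)\big)
+\tfrac12\lambda''(\alpha)\sin2(s-\alpha)\Big)ie^{is}\,ds ,
\end{equation}
and the factor in large parentheses is $O(|s-\alpha|)$.

Now write $m_\ep(x)=r(x)e^{i\alpha(x)}$. Take a smooth $\eta$ with $\eta=0$ on
$[0,\frac14]$ and $\eta=1$ on $[\frac12,\infty)$, and set
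$G(x,z)=\eta(r(x))\Psi_{\alpha(x)}(z)$ for $z\in\Sp$. We claim that
\begin{equation}\label{divG}
|\dv_xG(x,z)|\le C\Big(|z-m_\ep|^2\,\big|\na|m_\ep|^2\big|
+|z-m_\ep|^3\,|\na m_\ep|\Big).
\end{equation}
Where $r\le\frac12$, this holds because $|z-m_\ep|\ge\frac12$ and the left side is at
most $C|\na m_\ep|$. Where $r>\frac12$, we have
$\dv_xG=\partial_\alpha\Psi_\alpha(z)\cdot\na\alpha$. There the equation
$0=\dv m_\ep=e^{i\alpha}\cdot\na r+r\,ie^{i\alpha}\cdot\na\alpha$ shows that
\begin{equation*}
|ie^{is}\cdot\na\alpha|\le|ie^{i\alpha}\cdot\na\alpha|+|s-\alpha|\,|\na\alpha|
\le2\big|\na|m_\ep|^2\big|+2|s-\alpha|\,|\na m_\ep| .
\end{equation*}
Write $z=e^{it}$ with $|t-\alpha|\le\pi$. As $e^{i\alpha}$ is the point of $\Sp$
nearest to $m_\ep$, we have
$|t-\alpha|\le\frac\pi2|z-e^{i\alpha}|\le\pi|z-m_\ep|$. Inserting these two bounds in
\eqref{dalpha} gives \eqref{divG}.

Consider the uniformly bounded fields
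$X_\ep(x)=\int\rho_\ep(x-y)\,G(x,m(y))\,dy$. At Lebesgue points of $m$ they converge to
$\Psi_\theta(e^{i\theta})=\Phi(m)$, so $\dv X_\ep\to\dv\Phi(m)$ in
$\mathcal D'(\Omega)$. By \eqref{frozen},
\begin{equation*}
\dv X_\ep=\tfrac12\eta(r)\lambda'(\alpha)\im\big(e^{-2i\alpha}(\mu_2*\rho_\ep)\big)
+\int\rho_\ep(x-y)\,\dv_xG(x,m(y))\,dy .
\end{equation*}
The first term tends to $\lambda'(\theta)F$ in $L^1_{\loc}$. By \eqref{divG} and
\eqref{moll}, the second is at most $C(d_2^4+d_3^3d_1)/\ep\le Cd_4^4/\ep$ in absolute
value. It tends to zero in $L^1_{\loc}$ by Lemma \ref{L:four}.
\end{proof}

\subsection{Vanishing of the factor}

\begin{prop}\label{P:zero}
$F=0$ a.e. in $\Omega$.
\end{prop}

\begin{proof}
Fix $e\in\Sp$ and consider the real function $a=2F\,(e\cdot m)\in L^1_{\loc}$. Let
$a_0$ be its value at a Lebesgue point $x_0$. It suffices to show that $a_0=0$, since
the choices $e=1$ and $e=i$ then give $Fm=0$ a.e.

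Put $K=|a_0|+4$ and let $\xi\in(0,1)$. By concentrating a fixed profile at $x_0$, choose
a cut-off with
\begin{equation*}
\int\zeta^2|a-a_0|\,dx\le\xi^2 .
\end{equation*}
We keep $\xi$ and $\zeta$ fixed until the last line of the proof. The terms $O(\cdot)$
and $o(1)$, and the meaning of ``small'', may depend on them, but not on $k$ or $n$.

\medskip
\noindent\emph{Step 1: the telescoping sum.} By \eqref{fg} and \eqref{mukF},
\begin{equation*}
f_k=ik\,\zeta Fm^k+O(k^{-1}),\qquad g_k=\tfrac2k\,\zeta\,(e\cdot m)\,m^k+O(k^{-2}),
\end{equation*}
with errors that are uniform in $x$ and supported in the support of $\zeta$. Therefore
\begin{equation*}
\Gamma_k(s)=2i\int z_s^k\,b_s\,\omega_s\,dx+O(k^{-1}),\qquad
b_s(x)=F(x+se)\,e\cdot m(x)+F(x)\,e\cdot m(x+se).
\end{equation*}
As $s\to0$ we have $(b_s-a_0)\omega_s\to(a-a_0)\zeta^2$ in $L^1$. Hence, for small $s$
and all $k\ge2$,
\begin{equation}\label{Gamma}
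|\Gamma_k(s)-2ia_0R_k(s)|\le3\xi^2+O(k^{-1}).
\end{equation}
For odd $n\ge3$ let $S_n(\tau)$ be the sum of $\int_0^\tau\Gamma_k(s)\,ds$ over the
$\frac{n-1}2$ values $k=2,4,\dots,n-1$. Summing \eqref{step} and using \eqref{mean}, we
obtain
\begin{equation}\label{tele}
\frac{R_n(\tau)-1}{n^2}=-V(\tau)+S_n(\tau)+O(\tau).
\end{equation}

\medskip
\noindent\emph{Step 2: a bound for $V$.} Since $|R_k|\le1$, \eqref{Gamma} and
\eqref{tele} give
\begin{equation*}
V(\tau)\le2n^{-2}+\big(|a_0|+\tfrac32\big)n\tau+O(\tau\log n).
\end{equation*}
Choosing odd $n=n(\tau)$ with $n\tau^{1/3}\to1$ as $\tau\to0$, we find that
\begin{equation}\label{V}
0\le V(\tau)\le K\tau^{2/3}\qquad\text{for all small }\tau .
\end{equation}

\medskip
\noindent\emph{Step 3: the disc and its tangent.} Now choose odd $n=n(\tau)$ with
$n\tau^{1/3}\to\xi$. By Lemma \ref{L:disc}, \eqref{mean} and \eqref{V},
\begin{equation*}
|R_k(s)-1|\le K\xi^2+o(1)\qquad\text{uniformly for }k\le n,\ 0\le s\le\tau .
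\end{equation*}
We may thus replace $R_k(s)$ by $1$ in \eqref{Gamma}, at the cost of
$2|a_0|K\xi^2+o(1)$. Summing in $k$ and integrating in $s$ gives
\begin{equation}\label{S}
\big|\tau^{-2/3}S_n(\tau)-ia_0\xi\big|\le\big(\tfrac32+|a_0|K\big)\xi^3+o(1)
\le K^2\xi^3+o(1).
\end{equation}
On the other hand, Lemma \ref{L:disc} and \eqref{mean}, applied to the left side of
\eqref{tele}, give
\begin{equation*}
|-V(\tau)+S_n(\tau)|\le V(\tau)+O(\tau).
\end{equation*}
Divide this by $\tau^{2/3}$. By \eqref{V} we can let $\tau\to0$ along a sequence for
which $\tau^{-2/3}V(\tau)\to v\in[0,K]$. Since $a_0$ is real, \eqref{S} yields
\begin{equation*}
\sqrt{v^2+a_0^2\xi^2}\le v+K^2\xi^3,\qquad\text{and hence}\qquad
a_0^2\le2K^3\xi+K^4\xi^4 .
\end{equation*}
The number $K$ does not depend on $\xi$, so letting $\xi\to0$ gives $a_0=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:zero} completed}

Propositions \ref{P:fact} and \ref{P:zero} show that $\dv\Phi(m)=0$ for every smooth
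entropy. For general $\Phi\in ENT$, mollify $\lambda_\Phi$ on $\T$. This preserves the
condition $\int_\T\lambda_\Phi(t)e^{it}\,dt=0$, so it yields smooth entropies that
converge uniformly to $\Phi$. Hence $\dv\Phi(m)=0$. Finally $\mu_2=0$, so Lemma
\ref{L:four} gives $m\in B^{1/3}_{4,\infty,\loc}(\Omega)$. \qed

\section{Proof of Theorems \ref{T:equiv} and \ref{T:fact}}

\begin{lem}\label{L:comm}
Hypothesis (i) of Theorem \ref{T:fact} implies $\dv\Sigma(m)\in L^1_{\loc}(\Omega)$.
\end{lem}

\begin{proof}
From $\partial m_\ep+\db\,\overline{m_\ep}=0$ and the product rule,
\begin{equation*}
\partial\,\frac{m_\ep^3}{3}-\db\big((2-|m_\ep|^2)m_\ep\big)
=-2(1-|m_\ep|^2)\,\db m_\ep .
\end{equation*}
The left side tends to $\mu_2$ in $\mathcal D'(\Omega)$. By \eqref{moll}, the modulus of
the right side is at most a constant times $\pi d_3^3/\ep=\PPI_m^\ep$. Passing to the
limit along $\ep_k$, we get $|\la\mu_2,\phi\ra|\le C\int|\phi|\,\PPI_m\,dx$ for all test
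functions $\phi$. Thus $\mu_2$ is a function with $|\mu_2|\le C\PPI_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equiv}]
We first check that each of the three conditions gives
$\dv\Sigma(m)\in L^1_{\loc}$. For (B) there is nothing to prove. Under (A), Minkowski's
inequality gives, for $U\subset\subset\Omega$ and small $\ep$,
\begin{equation*}
\|\PPI_m^\ep\|_{L^p(U)}\le\ep^{-3}\int_{B_\ep(0)}\|D^hm\|_{L^{3p}(U)}^3\,dh\le C .
\end{equation*}
As $p>1$, a subsequence converges weakly in $L^p_{\loc}$, and Lemma \ref{L:comm}
applies. For (C), note that testing \eqref{kin} with $\psi(s)\phi(x)$ gives
\begin{equation}\label{test}
\la\dv\Phi^\psi(m),\phi\ra=-\la\sigma,\psi'(s)\phi(x)\ra .
\end{equation}
By \eqref{Phipsi}, the choices $\psi=\frac12\sin2s$ and $\psi=-\frac12\cos2s$ produce
$\lambda_{\Sigma_1}$ and $\lambda_{\Sigma_2}$. So $\dv\Sigma_j(m)$ is a function bounded
in absolute value by $\|\sigma_x\|_{\mathcal M(\T)}$.

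Conversely, $\dv\Sigma(m)\in L^1_{\loc}$ implies all three conditions by Theorem
\ref{T:zero}. Condition (A) holds because $3p\le4$, and (B) holds because all
productions are zero. Also \eqref{test} holds with $\sigma=0$. Since the products
$\psi(s)\phi(x)$ span a dense space of test functions, this gives (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fact}]
In each case $\dv\Sigma(m)\in L^1_{\loc}$, by Lemma \ref{L:comm} for (i) and trivially
for (ii) and (iii). By Theorem \ref{T:zero}, both sides of \eqref{fact} are zero. So are
the kinetic measure and the right side of \eqref{sigmax}.
\end{proof}

\begin{rem}
Formula \eqref{fact} can also be read off before $F$ is known to vanish. By
\eqref{Phipsi},
$\lambda_{\Phi_f}'(t)=2\la f,1\ra-f(t+\frac\pi2)-f(t-\frac\pi2)$. Thus for smooth $f$ it
is exactly Proposition \ref{P:fact}, and the case of continuous $f$ follows by uniform
approximation.
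\end{rem}

\begin{rem}
Jabin, Otto and Perthame \cite{JOP} proved that a solution with no entropy production is
locally Lipschitz away from a locally finite set, and equals $\pm i(x-x_0)/|x-x_0|$ near
each point $x_0$ of that set. Such a field lies in $B^{1/3}_{6,\infty,\loc}$. If this
result is quoted, the proof above gives Theorem \ref{T:equiv} for all $1<p\le2$. As noted
in \cite{LLP1}, the vortex shows that the equivalence fails for $p>2$.
\end{rem}

\begin{thebibliography}{DKMO01}

\bibitem[ADM99]{ADM} L.~Ambrosio, C.~De~Lellis and C.~Mantegazza. Line energies for
gradient vector fields in the plane. \emph{Calc. Var. Partial Differential Equations}
9 (1999).

\bibitem[AG87]{AG} P.~Aviles and Y.~Giga. A mathematical problem related to the physical
theory of liquid crystal configurations. \emph{Proc. Centre Math. Anal. Austral. Nat.
Univ.} 12 (1987).

\bibitem[CET94]{CET} P.~Constantin, W.~E and E.~S.~Titi. Onsager's conjecture on the
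energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165
(1994).

\bibitem[DI15]{DI} C.~De~Lellis and R.~Ignat. A regularizing property of the 2D-eikonal
equation. \emph{Comm. Partial Differential Equations} 40 (2015).

\bibitem[DO03]{DO} C.~De~Lellis and F.~Otto. Structure of entropy solutions to the
eikonal equation. \emph{J. Eur. Math. Soc.} 5 (2003).

\bibitem[DKMO01]{DKMO} A.~DeSimone, R.~V.~Kohn, S.~M\"uller and F.~Otto. A compactness
result in the gradient theory of phase transitions. \emph{Proc. Roy. Soc. Edinburgh
Sect. A} 131 (2001).

\bibitem[GL20]{GL} F.~Ghiraldin and X.~Lamy. Optimal Besov differentiability for entropy
solutions of the eikonal equation. \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem[GJO15]{GJO} M.~Goldman, M.~Josien and F.~Otto. New bounds for the inhomogenous
Burgers and the Kuramoto-Sivashinsky equations. \emph{Comm. Partial Differential
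Equations} 40 (2015).

\bibitem[GMPS24]{GMPS} M.~Goldman, B.~Merlet, M.~Pegon and S.~Serfaty. Compactness and
structure of zero-states for unoriented Aviles-Giga functionals. \emph{J. Inst. Math.
Jussieu} 23 (2024).

\bibitem[GP13]{GP} F.~Golse and B.~Perthame. Optimal regularizing effect for scalar
conservation laws. \emph{Rev. Mat. Iberoam.} 29 (2013).

\bibitem[JOP02]{JOP} P.-E.~Jabin, F.~Otto and B.~Perthame. Line-energy Ginzburg-Landau
models: zero-energy states. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 1 (2002).

\bibitem[JK00]{JK} W.~Jin and R.~V.~Kohn. Singular perturbation and the energy of folds.
\emph{J. Nonlinear Sci.} 10 (2000).

\bibitem[LLP25]{LLP1} X.~Lamy, A.~Lorent and G.~Peng. Another regularizing property of
the 2D eikonal equation. arXiv:2504.20933.

\bibitem[LLP26]{LLP2} X.~Lamy, A.~Lorent and G.~Peng. On Aviles-Giga limit states with
$L^p$ entropy productions. arXiv:2604.01439.

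\bibitem[LP18]{LP0} A.~Lorent and G.~Peng. Regularity of the Eikonal equation with two
vanishing entropies. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).

\bibitem[LP21]{LP} A.~Lorent and G.~Peng. Factorization for entropy production of the
Eikonal equation and regularity. arXiv:2104.01467. Statements are numbered as in the
version of April 2021.

\bibitem[Paw67]{Paw} R.~F.~Pawula. Approximation of the linear Boltzmann equation by the
Fokker-Planck equation. \emph{Phys. Rev.} 162 (1967).

\bibitem[Pre26]{GLtan} \emph{On a Ginzburg-Landau energy with heavily penalized
divergence and tangential anchoring.} Preprint, arXiv:2612.23262.

\bibitem[TWW26]{TWW} Z.~Tan, Y.~Wang and Y.~Wu. Concentration of entropy productions for
the planar eikonal equation. arXiv:2612.40268.

\end{thebibliography}

\end{document}
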